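\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Smith groups and $p$-ranks of orthogonal polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the $p$-rank of the point-line incidence matrix of every nondegenerate orthogonal space of dimension at least six over a finite field of characteristic $p$, and its Smith normal form in dimension at least seven. One case gives the $p$-rank of the Hermitian generalized quadrangle $H(3,q^2)$ for all $q$.
\end{abstract}
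\maketitle

\section{Introduction}
Let $X$ be the point set of a finite point-line geometry with incidence matrix $N$. The \emph{Smith group} of $N$ is the quotient of $\Z^X$ by the characteristic functions of the lines. Its structure is equivalent to the Smith normal form of $N$. In particular it determines the $p$-rank of $N$, which is the dimension of the code spanned by the lines in characteristic $p$. A survey of these invariants can be found in \cite{Sin}.

This paper concerns the singular points and totally singular lines of a quadratic space of dimension $n$ over $\F_q$, where $q=p^t$. Here $NN^{\mathsf T}$ differs by a scalar matrix from the adjacency matrix of the polar graph. Pantangi and Sin \cite{PS} found the Smith and critical groups of the polar graphs. The prime $p$ contributes very little to those groups, and their proofs use cross-characteristic representation theory. For $N$ the situation is reversed. Once the polar space contains planes, the Smith group is a $p$-group apart from one cyclic factor.

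The problem in the defining characteristic has been solved for projective and symplectic spaces. Hamada \cite{Ham} found the $p$-ranks for points and subspaces of a projective space. The module structure is due to Bardoe and Sin \cite{BS}, and the Smith normal forms to Chandler, Sin and Xiang \cite{CSX}. The symplectic $p$-ranks were found in \cite{SS,CSXo,CSXe}. These include the quadrics with $n=5$, by duality, and those with $n$ odd and $q$ even. For other quadrics the $p$-ranks of points against hyperplanes are known \cite{BM,AS}. For lines we know of no earlier formula with $n\ge6$ except when $q=2$, where the corank is the dimension of the universal embedding. We settle all the remaining quadrics, for every $q$. The results are stated in \S\ref{main}, using the notation of \S\ref{nota}.

The proof has a geometric part and an algebraic part. In \S\ref{snf} we recall what is needed about projective spaces. In \S\ref{solid} we show that the section of the quadric by any $4$-dimensional subspace is a combination of lines of the quadric, even when the section contains no line. The restriction of one of Hamada's codes therefore lies in the code of lines.

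The difficulty in measuring this restriction is that monomials are dependent on a quadric. We replace them by generators of free summands of Frobenius push-forwards of the coordinate ring. These push-forwards were studied by Langer \cite{Lan} and Achinger \cite{Ach}, and the twisted products of forms of degree $p^e-1$ that we use appear in the work of Enescu and Yao \cite{EY}. The facts we need are proved in \S\ref{mod}. In \S\ref{basis} we turn the generators into independent functions on the quadric, by means of a trace formula. The case $n\ge7$ is completed in \S\ref{large}. When $n=6$ a non-free summand also contributes, and this case is treated in \S\ref{six}.

\section{Definitions and Notation}\label{nota}
Let $q=p^t$, $\F=\F_q$ and $V=\F^n$. Let $Q$ be a quadratic form on $V$ whose polar form is nondegenerate, and assume $n\ge6$. We write $X$ for the set of singular points and $N$ for the incidence matrix of $X$ against the totally singular lines. A \emph{solid} is any $4$-dimensional subspace of $V$. The characteristic function of a set $Y$ is $\one_Y$, and $\langle f,g\rangle=\sum_x f(x)g(x)$.

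Put $S=\F[x_1,\dots,x_n]$, $R=S/(Q)$ and $\nu=n-2$. A homogeneous element of $R$ of degree divisible by $q-1$ defines a function on $X$. For $i\in\Z/t\Z$ let
\[
K_i=\{f^{p^i}: f\in R_{q-1}\}\subseteq\F^X .
\]
For $e\ge0$ put
\[
a_e=\dim R_{p^e-1}=\binom{p^e+n-2}{n-1}-\binom{p^e+n-4}{n-1}.
\]
Define $c_e$ for $e\ge1$, and then $d_j$ for $j\ge1$, by
\begin{equation}\label{cd}
a_e=\sum_{i=1}^e c_ia_{e-i},\qquad
d_j=\frac tj\sum_{\substack{e_1+\dots+e_j=t\\ e_1,\dots,e_j\ge1}}c_{e_1}\cdots c_{e_j}.
\end{equation}
The \emph{gaps} of a nonempty set $I=\{i_1<\dots<i_j\}\subseteq\{0,\dots,t-1\}$ are the numbers $e_k=i_{k+1}-i_k$, where $i_{j+1}=i_1+t$. Thus $d_j$ is the sum of $c_{e_1}\cdots c_{e_j}$ over all $I$ of size $j$.

The next definitions make sense for any $n$. Let $\sigma_0,\dots,\sigma_e$ be positive integers. A \emph{word} of length $e$ and \emph{type} $(\sigma_0,\dots,\sigma_e)$ is a product
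\[
g_0\,g_1^{\,p}\cdots g_{e-1}^{\,p^{e-1}},
\]
in which the \emph{letter} $g_i$ is a form of degree $p\sigma_{i+1}-\sigma_i$. It has degree $p^e\sigma_e-\sigma_0$. The word is \emph{closed} if $e=t$ and $\sigma_t=\sigma_0$. We then read subscripts modulo $t$ and regard the word as a function on projective points.

Since $g^q=g$ as a function on $V$, a closed word is, for each $i$, the $p^i$th power of a form of degree $\sigma_i(q-1)$. For the same reason we may \emph{carry}: if $g_i=g\,r^p$, then replacing $g_i$ by $g$ and multiplying the next letter by $r$ preserves the function and lowers $\sigma_{i+1}$ by $\deg r$.

\section{Main Results}\label{main}
\begin{theorem}\label{A}
Let $n\ge7$. The Smith group of $N$ is isomorphic to
\[
\Z/(q+1)\Z\ \oplus\ \bigoplus_{j=1}^t(\Z/p^j\Z)^{d_j}.
\]
In particular the $p$-rank of $N$ is $|X|-(d_1+\dots+d_t)$. A function $X\to\F$ has sum zero on every line if and only if it lies in $K_0+\dots+K_{t-1}$.
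\end{theorem}

The Smith group has order $(q+1)q^{a_t}$, and it is the same for elliptic and hyperbolic quadrics. Table \ref{tab1} gives the first multiplicities.

\begin{table}[ht]
\begin{tabular}{|c|l|}
\hline
$q$ & Multiplicity $d_j$ of the elementary divisor $p^j$\\ \hline
$p$ & $d_1=a_1$\\ \hline
$p^2$ & $d_1=2(a_2-a_1^2)$, \ $d_2=a_1^2$\\ \hline
$p^3$ & $d_1=3(a_3-2a_1a_2+a_1^3)$, \ $d_2=3a_1(a_2-a_1^2)$, \ $d_3=a_1^3$\\ \hline
\end{tabular}
\caption{Elementary divisors for $n\ge7$.}\label{tab1}
\end{table}

\begin{example}
If $n=8$ and $q=4$, then $a_1=8$ and $a_2=112$. The Smith group is $\Z/5\Z\oplus(\Z/2\Z)^{96}\oplus(\Z/4\Z)^{64}$.
\end{example}

\begin{theorem}\label{B}
Let $n=6$, and put
\[
T=\begin{pmatrix}
\frac{p(p+1)^2(p+2)}{12}&\frac{p(p^2-1)(5p-4)}6&\frac{p(p^2-1)}3\\[4pt]
\frac{p^2(p^2-1)}{12}&\frac{p^2(5p^2+1)}6&0\\[4pt]
\frac{p(p^2-1)(p+2)}6&\frac{p(p-1)(5p^2+3p+4)}3&\frac{p(p^2+2)}3
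\end{pmatrix},
\qquad
\rho=1+\tr(T^t)-(T_{33})^t .
\]
The $p$-rank of $N$ is $\rho$ if $Q$ is elliptic, and $\rho+2\binom{p+2}3^t$ if $Q$ is hyperbolic.
\end{theorem}

The elliptic quadric $Q^-(5,q)$ is the dual of $H(3,q^2)$, so this quadrangle also has $p$-rank $\rho$.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$q$&2&3&4&5&8&9\\ \hline
$Q^-(5,q)$ and $H(3,q^2)$&21&90&261&631&3681&6010\\ \hline
$Q^+(5,q)$&29&110&293&701&3809&6210\\ \hline
\end{tabular}
\caption{$p$-ranks for $n=6$.}
\end{table}

\begin{remark}
Together with the symplectic results, these theorems give the point-line $p$-rank of every finite orthogonal polar space, and of every classical generalized quadrangle other than $H(4,q^2)$ and its dual. We do not treat Hermitian spaces of dimension at least five or singular subspaces larger than lines. For $n=6$ we obtain only the $p$-rank.
\end{remark}

\section{Smith normal form}\label{snf}
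Let $\OO$ be the unramified extension of $\Z_p$ with residue field $\F$, and denote reduction modulo $p$ by a bar. Given a family of subsets of a finite set $Y$, let $L\subseteq\OO^Y$ be the span of their characteristic functions. For $j\ge0$ put
\[
C_j=\{\bar g: g\in\OO^Y,\ p^jg\in L\},\qquad
D_j=\{\bar f: f\in\OO^Y,\ \langle f,L\rangle\subseteq p^j\OO\}.
\]
Then $C_0$ is the code of the family and $D_1$ is its dual. Choosing a basis of $\OO^Y$ adapted to $L$ gives the following standard fact.

\begin{lemma}\label{filt}
For $j\ge1$ we have $D_j=C_{j-1}^\perp$. Its dimension is the number of cyclic summands of $\OO^Y/L$ not annihilated by $p^{j-1}$.
\end{lemma}

In the rest of this section $n$ is arbitrary. A \emph{basis monomial} is a nonconstant monomial of degree divisible by $q-1$, with exponents at most $q-1$ and not all equal to $q-1$. These monomials and $1$ form a basis for the functions on projective points. Writing the exponents in base $p$ expresses a basis monomial as a closed word, and so gives it a type. By \cite{BS}, the $\mathrm{GL}(V)$-submodules containing $1$ are spanned by $1$ and the basis monomials whose types lie in a lower set for the componentwise order.

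\begin{theorem}[\cite{Ham,CSX}]\label{amb}
Consider the family of all $k$-dimensional subspaces of $V$, as sets of projective points, where $2\le k<n$.
\begin{enumerate}
\item For $j\ge1$, $D_j$ is spanned by the closed words with $\sum_i\max(0,k-\sigma_i)\ge j$.
\item For $j\ge0$, $C_j$ is spanned by $1$ and the closed words with $\sum_i\max(0,\sigma_i-n+k)\le j$.
\end{enumerate}
In both parts it suffices to take basis monomials.
\end{theorem}

For basis monomials, (1) is the description of the filtration in \cite{CSX}; see also \cite{Sin}. Part (2) is its orthogonal complement. Indeed, monomials of types $\sigma$ and $\sigma'$ are orthogonal if some $\sigma_i+\sigma_i'<n$, and the types $\sigma$ and $n-\sigma$ contain equally many basis monomials. Allowing other closed words does not enlarge either span, because carrying lowers types.

Unless another family is specified, $L$, $C_j$ and $D_j$ will refer to the lines of $X$.

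\section{Solid sections}\label{solid}
\begin{lemma}\label{spread}
The characteristic function of a regular spread of $\mathrm{PG}(3,q)$ is a $\Z_p$-linear combination of those of planar pencils of lines.
\end{lemma}
\begin{proof}
Identify $\F^4$ with $\F_{q^4}$ and let $\Gamma=\F_{q^4}^*/\F^*$. The spread $\{a\F_{q^2}\}$ is a $\Gamma$-orbit. All other lines have trivial stabilizer, so there are $q+1$ orbits on lines. Consider the free $\Z_p$-module on the lines, modulo the pencils. It suffices to show that its $\Gamma$-fixed part is zero. As $p\nmid|\Gamma|$, Nakayama's lemma reduces this to the following claim: no nonzero $\Gamma$-invariant function from lines to $\F_{q^4}$ has sum zero on every pencil.

For a line $\langle a,b\rangle$ put $\pi_{ij}=a^{q^i}b^{q^j}-a^{q^j}b^{q^i}$. The functions
\[
f_j=(\pi_{01}\pi_{23})^j(\pi_{02}\pi_{13})^{q-1-j}\qquad(0\le j\le q-1)
\]
are well defined on lines and are $\Gamma$-invariant. We show that no nontrivial combination of $1,f_0,\dots,f_{q-1}$ has all pencil sums zero. These $q+1$ functions are then a basis of the invariants, and the claim follows.

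The lines $\langle1,\theta\rangle$ form the projective plane of $\F_{q^4}/\F$, whose lines are pencils. After extending scalars, this plane has coordinates
\[
x=\theta-\theta^{q^3},\qquad y=\theta^q-\theta^{q^3},\qquad z=\theta^{q^2}-\theta^{q^3}.
\]
If $j=\sum j_ip^i$ in base $p$, then $f_j$ restricts to $\prod_i g_{j_i}^{p^i}$, where
\[
g_k=\bigl(z(x-y)\bigr)^k\bigl(y(x-z)\bigr)^{p-1-k}.
\]
The coefficient of $x^{p-1}$ in $g_k$ is $z^ky^{p-1-k}$. Hence $g_0,\dots,g_{p-1}$ are independent modulo $(x^p,y^p,z^p)$, an ideal which does not depend on the coordinates.

Now expand in coordinates defined over $\F$. A term that admits a carry has a type with an entry $1$, after carrying. The other terms are distinct basis monomials of type $(2,\dots,2)$. The components of the $f_j$ of this type are thus tensor products of Frobenius twists of the classes of the $g_k$, so they are independent. By Theorem \ref{amb}, the dual code of the plane is spanned by the basis monomials whose type has an entry $1$. This proves the assertion.
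\end{proof}

\begin{lemma}\label{sections}
For every solid $U$ we have $\one_{U\cap X}\in C_0$. If $n\ge7$, then $\one_{U\cap X}\in L$.
\end{lemma}
\begin{proof}
If $n\ge7$, each point $x\in X$ lies in a totally singular plane $\Pi$, and
\begin{equation}\label{plane}
\sum_{x\in\ell\subset\Pi}\one_\ell=\one_\Pi+q\one_x,\qquad \sum_{\ell\subset\Pi}\one_\ell=(q+1)\one_\Pi .
\end{equation}
Hence $q\OO^X\subseteq L$ in this case.

Suppose $U$ contains a singular point $z$ orthogonal to $U$. Then $U\cap X$ is a union of lines through $z$. Their number is the number of singular points of the $3$-dimensional space $U/z$, which is $1$ modulo $q$. Their sum is therefore $\one_{U\cap X}$ modulo $q$, and both assertions follow.

Otherwise $U$ is nondegenerate. (For $p=2$, a nonzero radical of the polar form on $U$ has even dimension and so contains a singular point.) If $U$ is hyperbolic, then $U\cap X$ is partitioned by lines. So assume that $U$ is elliptic.

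Choose a nonsingular $a\in U^\perp$ and put $V'=U+\langle a\rangle$. Every point of $X\cap V'$ lies on $q+1$ lines of $X\cap V'$. Let $f\in D_1$. Then $f$ has sum zero on $X\cap V'$, so its sum over the hyperplane section $\lambda=0$ of $X\cap V'$ is
\[
h(\lambda)=-\sum_{x\in X\cap V'}f(x)\lambda(x)^{q-1}.
\]
This is a form of degree $q-1$ in $\lambda$. By the cases already treated, it vanishes whenever $\ker\lambda$ contains a line of $X$. Fix $z\in U\cap X$ and restrict $h$ to the annihilator of $z$. It vanishes on the annihilators of the $q+1$ lines through $z$, and does so identically because its degree is less than $q$. It is thus divisible by $q+1$ pairwise non-proportional linear forms, so it is zero. Taking $\ker\lambda=U$ gives $\one_{U\cap X}\in D_1^\perp=C_0$.

If $n\ge7$, then $U^\perp$ contains an anisotropic $2$-space $A$, and $U\perp A$ is hyperbolic of dimension six. Under the Klein correspondence its lines are the pencils of $\mathrm{PG}(3,q)$, and $U\cap X$ is a regular spread. Now apply Lemma \ref{spread}.
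\end{proof}

\section{Module structure}\label{mod}
\subsection{Levels}
From now on a \emph{module} is a finitely generated graded maximal Cohen--Macaulay $R$-module, and $R(-s)$ is free on a generator of degree $s$. We use the following facts from \cite{Eis}. A module $M$ has a minimal $S$-free resolution $0\to P_1\xrightarrow{\varphi}P_0\to M\to0$, with $P_0$ and $P_1$ of equal rank. There is a map $\psi:P_0\to P_1(2)$ with $\varphi\psi=Q$ and $\psi\varphi=Q$. It gives an exact sequence of modules
\begin{equation}\label{mf}
0\to M\to R\otimes_SP_1(2)\to M'\to0,\qquad M'=\operatorname{coker}\psi .
\end{equation}
If $M$ has no free summand, the nonzero entries of $\psi$ have positive degree.

We say that $M$ has \emph{level} $\ge s$ if $\Tor_1^S(M,\F)$ vanishes in degrees less than $s+2$. For example, $R(-s)$ has level $\ge s$.

\begin{lemma}\label{level}
Let $M$ have level $\ge s$.
\begin{enumerate}
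\item Every homogeneous homomorphism $M\to R$ is a sum of maps $r\omega$, where $r\in R$ is homogeneous and $\omega:M\to R(-s')$ has degree zero for some $s'\ge s$.
\item If $M$ has no free summand, then $M'$ has level $\ge s-1$.
\item The kernel of a surjection from $M$ onto a module has level $\ge s$.
\item If $s\ge1$, then $M$ vanishes in degrees $\le0$, and $R(-1)\otimes_\F M_1\to M$ is split injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The middle term of \eqref{mf} is free on generators of degree at least $s$. This gives (4). It also gives (1), since $\operatorname{Ext}^1_R(M',R)=0$. In (2), each column of $\psi$ is nonzero with entries of positive degree, so $P_0$ is generated in degrees at least $s+1$. Part (3) holds because $\Tor_2^S(-,\F)$ vanishes on modules.
\end{proof}

In the situation of (4) we put $\tau M=M/RM_1$. This is again a module.

\subsection{The Frobenius functor}
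Let $\Phi M$ be the graded group with $(\Phi M)_j=M_{pj}$, on which $r$ acts as multiplication by $r^p$. The functor $\Phi$ is exact. It takes modules to modules, since $\Phi M$ is a direct summand of the Frobenius push-forward of $M$. We have
\[
(\Phi^eR(-s))_j=R_{p^ej-s}.
\]
As $\F$ is perfect, the twisting of scalars does not affect subspaces, bases or dimensions.

Put $\bar S=S/(x_1^p,\dots,x_n^p)$. The next lemma is of a kind familiar from \cite{Lan,Ach}.

\begin{lemma}\label{strings}
If $a\in\bar S_d$, $Qa=0$ and $d<n(p-1)/2$, then $a\in Q^{p-1}\bar S$.
\end{lemma}
\begin{proof}
Extend scalars so that $Q$ is a sum of forms $xy$ in separate variables, with one further term $x^2$ if $n$ is odd, in which case $p$ is odd. Call a cyclic graded $\F[Q]$-module a string. Each of $\F[x,y]/(x^p,y^p)$ and $\F[x]/(x^p)$ is a sum of strings of length at most $p$, symmetric about its middle degree. Such a string carries a simple $\mathrm{SL}_2$-module of highest weight at most $p-1$, with $Q$ as raising operator. These are tilting modules, so their tensor product $\bar S$ is tilting, with weight equal to degree minus $n(p-1)/2$.

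An indecomposable tilting module for $\mathrm{SL}_2$ is either simple of highest weight at most $p-2$, or projective for the first Frobenius kernel \cite[II.E]{Jan}. In the first case the kernel of $Q$ has nonnegative weight. In the second case the module is free over $\F[Q]/(Q^p)$.
\end{proof}

\begin{lemma}\label{frob}
\begin{enumerate}
\item If $M$ has level $\ge1$, then so does $\Phi M$.
\item If $M$ has level $\ge2$, then so does $\tau\Phi M$.
\item If $n\ge7$, then $\tau\Phi R(-1)$ has level $\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $M=R(-s)$ with $s\ge1$. Multiplication by $Q$ gives an $S$-free resolution $\Phi S(-s-2)\to\Phi S(-s)$ of $\Phi M$. Hence
\[
\Tor_1^S(\Phi M,\F)_j=\ker\bigl(Q:\bar S_{pj-s-2}\to\bar S_{pj-s}\bigr).
\]
For $j\le2$ the source has degree less than $2(p-1)$, so the kernel is zero by Lemma \ref{strings}. Let $j=3$, and assume $s\ge2$ or $n\ge7$. Then $3p-s-2<n(p-1)/2$, so the kernel is $Q^{p-1}\bar S_{p-s}$. Its dimension is at most $\dim R_{p-s}=\dim(\Phi M)_1$. The summand $R(-1)\otimes(\Phi M)_1$ already contributes this much, so $\tau\Phi M$ has level $\ge2$. This proves the lemma for free modules.

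For general $M$, let $P$ be the middle term of \eqref{mf}. Part (1) follows by applying $\Phi$ and Lemma \ref{level}(3). For (2) we may assume that $M$ has no free summand. Then $M'$ has level $\ge1$, so Lemma \ref{level}(4) applies to $\Phi M$, $\Phi P$ and $\Phi M'$. Their degree-one parts form an exact sequence, and the snake lemma shows that
\[
0\to\tau\Phi M\to\tau\Phi P\to\tau\Phi M'\to0
\]
is exact. Apply Lemma \ref{level}(3) once more.
\end{proof}

\subsection{The Cartier operator}
Let $u:S\to S$ be the additive map that sends $c\,x^{pb}(x_1\cdots x_n)^{p-1}$ to $c^{1/p}x^b$ and kills the other monomials. Define $\kappa:R\to R$ by $\kappa(f)=u(Q^{p-1}f)$. Then $\kappa(r^pf)=r\kappa(f)$. The iterate $\kappa^e$ maps $R_{p^ej+\nu(p^e-1)}$ to $R_j$ and kills all other degrees.

By Fedder's lemma \cite{Fed}, $\kappa^e$ freely generates the $R$-linear maps from the $e$th Frobenius push-forward of $R$ to $R$, under premultiplication by $R$. Adjunction gives the following.

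\begin{lemma}\label{dual}
Every degree-zero homomorphism $\Phi^eM\to R(-s)$ has the form $\kappa^e\circ\phi$ for a unique homogeneous homomorphism $\phi:M\to R$. In particular, if $M^\vee=\Hom_R(M,R(-\nu))$, then $(\Phi M)^\vee\cong\Phi(M^\vee)$.
\end{lemma}

Counting degrees shows that a word $w$ of type $(\nu-s_0,\dots,\nu-s_e)$ defines a degree-zero homomorphism
\begin{equation}\label{wordmap}
\Phi^eR(-s_0)\to R(-s_e),\qquad a\mapsto\kappa^e(wa).
\end{equation}

We also need a version of the trace formula of Dwork and Katz; cf.\ \cite{Katz}.

\begin{lemma}\label{trace}
Let $h$ be a form of positive degree $(\nu+d)(q-1)$. Then $(-1)^n\sum_{x\in X}h(x)$ is the trace of $a\mapsto\kappa^t(ha)$ on $R_d$. In particular the sum is zero if $d<0$.
\end{lemma}
\begin{proof}
For $G\in S_{(n+d)(q-1)}$, both $(-1)^n\sum_{v\in V}G(v)$ and the trace of $a\mapsto u^t(Ga)$ on $S_d$ equal the sum of the coefficients in $G$ of the monomials $(x^bx_1\cdots x_n)^{q-1}$. Take $G=Q^{q-1}h$. The operator then induces $a\mapsto\kappa^t(ha)$ on $R_d$, and acts on $QS_{d-2}$ as $a\mapsto u^t(ha)$ acts on $S_{d-2}$. The trace on $R_d$ is therefore
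\[
(-1)^n\sum_{v\in V}(Q(v)^{q-1}-1)h(v)=(-1)^n\sum_{x\in X}h(x).\qedhere
\]
\end{proof}

\section{A basis of $K_0+\dots+K_{t-1}$}\label{basis}
Put $E_0=R(-1)$ and $E_e=\tau\Phi E_{e-1}$. These modules have level $\ge1$, and $E_e$ is a quotient of $\Phi^eR(-1)$. By induction, the kernel of $\Phi^eR(-1)\to\Phi E_{e-1}$ is spanned by its elements of the form
\begin{equation}\label{ker}
a\,r^{p^i},\qquad 0<i<e,\quad a\in R_{p^i-1},
\end{equation}
and contains every element of $\Phi^eR(-1)$ of this form. Choose $B_e\subset R_{p^e-1}$ mapping bijectively to a basis of $(\Phi E_{e-1})_1$.

\begin{lemma}\label{open}
The products $b_1b_2^{p^{e_1}}b_3^{p^{e_1+e_2}}\cdots$, with $b_k\in B_{e_k}$ and $e_1+e_2+\dots=e$, form a basis of $R_{p^e-1}$. Consequently $|B_e|=c_e$.
\end{lemma}
\begin{proof}
For $1\le i\le e$, the kernel of $\Phi E_{i-1}\to E_i$ is free on $B_i$. Apply $\Phi^{e-i}$ and take degree one. Since $(E_e)_1=0$, we obtain a filtration of $R_{p^e-1}$ with successive quotients $\bigoplus_{b\in B_i}b\,(R_{p^{e-i}-1})^{p^i}$. Induction on $e$ and \eqref{cd} finish the proof.
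\end{proof}

Let $I=\{i_1<\dots<i_j\}$ have gaps $e_1,\dots,e_j$. A \emph{cyclic product on $I$} is a function
\[
f=\prod_{k=1}^j b_k^{\,p^{i_k}},\qquad b_k\in B_{e_k}.
\]
It lies in $K_i$ for every $i\in I$. There are $d_j$ such products with $|I|=j$.

\begin{lemma}\label{cyc}
The cyclic products form a basis of $K_0+\dots+K_{t-1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{open}, those with $i\in I$ span $K_i$. We prove independence by constructing a triangular pairing.

For $b\in B_e$, Lemma \ref{level}(4) provides a map $\Phi E_{e-1}\to R(-1)$ sending $b$ to $1$ and the rest of $B_e$ to $0$. By Lemma \ref{dual}, it is given on $\Phi^eR(-1)$ by $a\mapsto\kappa^e(b^*a)$ for some $b^*$ of degree $(\nu-1)(p^e-1)$. This map kills the elements \eqref{ker}, so $\kappa^{e-i}(r\kappa^i(b^*a))=0$ for all $r$. Uniqueness in Lemma \ref{dual} yields
\begin{equation}\label{kill}
\kappa^i(b^*a)=0\qquad(0<i<e,\ a\in R_{p^i-1}).
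\end{equation}
For a cyclic product $g$, define $g^*$ by replacing each factor $b_k$ by $b_k^*$.

Let $f$ and $g$ be cyclic products on $I$ and $J$. Raising both to the $p$th power rotates $I$ and $J$ and raises $\langle f,g^*\rangle$ to the $p$th power. If $I=J$ we may thus assume $0\in I$. Lemma \ref{trace} with $d=0$ gives $\langle f,g^*\rangle=(-1)^n\kappa^t(fg^*)$. Evaluating one gap at a time, we find that this is $(-1)^n$ if $f$ and $g$ have the same factors, and $0$ otherwise.

Now suppose $i\in I\setminus J$. Rotate so that $0\in J$ and $0<i<e$, where $e$ is the first gap of $J$. Then $g^*=b^*w^{p^e}$ for a form $w$, and $f=h^{p^i}$ with $h\in R_{q-1}$. By Lemma \ref{trace}, $\pm\langle f,g^*\rangle$ is the trace on $R_{p^i-1}$ of
\[
a\mapsto\kappa^t\bigl(b^*w^{p^e}h^{p^i}a\bigr)=\kappa^{t-i}\bigl(w^{p^{e-i}}h\,\kappa^i(b^*a)\bigr).
\]
This operator is zero by \eqref{kill}. So the matrix $(\langle f,g^*\rangle)$ is triangular with diagonal entries $\pm1$.
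\end{proof}

\section{Elementary divisors of $N$ when $n\ge7$}\label{large}
In this section $n\ge7$. By Lemma \ref{frob}, $E_e$ has level $\ge2$ for all $e\ge1$.

\begin{lemma}\label{factor}
Let $e\ge1$. Every homogeneous homomorphism $E_e\to R$, viewed on $\Phi^eR(-1)$, is a sum of maps $a\mapsto r\kappa^e(wa)$. Here $r$ is homogeneous and $w$ is a word of length $e$ with $\sigma_0=n-3$ and $\sigma_1,\dots,\sigma_e\le n-4$.
\end{lemma}
\begin{proof}
By Lemma \ref{level}(1) we need only consider degree-zero maps $E_e\to R(-s)$ with $s\ge2$. On $\Phi E_{e-1}$ such a map is $\kappa\circ\phi$, with $\phi:E_{e-1}\to R$ homogeneous. If $e=1$, then $\phi$ is multiplication by a single letter. If $e>1$, then by induction $\phi$ is a sum of maps $a\mapsto r\kappa^{e-1}(wa)$, and
\[
\kappa\bigl(r\kappa^{e-1}(wa)\bigr)=\kappa^e\bigl(w\,r^{p^{e-1}}a\bigr).
\]
Comparing degrees with \eqref{wordmap}, we see that the new word has $\sigma_e=\nu-s\le n-4$. For a nonzero word this entry is positive, since $p\sigma_e\ge\sigma_{e-1}$.
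\end{proof}

For $I\subseteq\Z/t\Z$ let $W_I\subseteq\F^X$ be the span of the closed words with $\sigma_i=n-3$ for $i\in I$ and $\sigma_i\le n-4$ for $i\notin I$. Put
\[
W_j=\F1+\sum_{|I|\le j}W_I\qquad(j\ge0).
\]

\begin{lemma}\label{span}
We have $W_t=\F^X$, and $\dim W_j/W_{j-1}\le d_j$ for $j\ge1$.
\end{lemma}
\begin{proof}
Each $x\in X$ is the only singular point of a $3$-space $x\perp A$ with $A$ anisotropic. Theorem \ref{amb}(2) with $k=3$ therefore gives $W_t=\F^X$.

Let $G_e\subset R$ be the span of the words of length $e$ with $\sigma_0=\sigma_e=n-3$ and all other entries at most $n-4$. Each $g\in G_e$ defines a map $\Phi^eR(-1)\to R(-1)$ by \eqref{wordmap}. For $0<i<e$, the first $i$ letters of such a word define a map $\Phi^iR(-1)\to R(-s)$ with $s\ge2$, which vanishes in degree one. So the map defined by $g$ kills the elements \eqref{ker} and factors through $\Phi E_{e-1}$.

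Let $G_e'$ consist of those $g$ whose map also vanishes on $(\Phi E_{e-1})_1$. It has codimension at most $c_e$ in $G_e$. For $g\in G'_e$ the map factors through $E_e$. By Lemmas \ref{factor} and \ref{dual}, $g$ is then a sum of elements $w\,r^{p^e}$, with $w$ as in Lemma \ref{factor} and $\deg r=n-3-\sigma_e$.

If $I=\{i_1<\dots<i_j\}$, then $W_I$ is spanned by the products $\prod_k g_k^{p^{i_k}}$ with $g_k\in G_{e_k}$. Suppose some $g_k$ lies in $G'_{e_k}$. Expand it as above and carry each $r$ into the next letter, cyclically. This lowers the entry in position $i_{k+1}$ to at most $n-4$, so the product lies in $W_{j-1}$. Thus $W_I$ is spanned modulo $W_{j-1}$ by $c_{e_1}\cdots c_{e_j}$ elements. Summing over $I$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{sections}, restriction to $X$ maps the $\OO$-span of the solids into $L$. Theorem \ref{amb}(2) with $k=4$ then gives $W_j\subseteq C_j$. By Lemmas \ref{filt} and \ref{span},
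\[
\dim D_j\le\sum_{k\ge j}d_k\qquad(j\ge1).
\]

Conversely, a monomial of degree $p^e-1$ is a word of length $e$ with $\sigma_0=\sigma_e=1$. A cyclic product on $I$ is therefore a sum of closed words with $\sigma_i=1$ for all $i\in I$. By Theorem \ref{amb}(1) with $k=2$, it lies in $D_{|I|}$. Lemma \ref{cyc} now shows that the cyclic products with $|I|\ge j$ form a basis of $D_j$. Hence $D_1=\sum_iK_i$ and $D_{t+1}=0$. By Lemma \ref{filt} the Smith group is finite, and $p^j$ has multiplicity $d_j$.

Every line lies in a totally singular plane. By \eqref{plane}, collinear points therefore have the same image in the $p'$-part of the Smith group. The geometry is connected, so this part is cyclic, and the relation given by a line shows that it is annihilated by $q+1$. Summing coordinates maps it onto $\Z/(q+1)\Z$.
\end{proof}

\section{The $p$-rank of $N$ when $n=6$}\label{six}
In this section $n=6$ and $\nu=4$. Let $W\subseteq\F^X$ be the span of the solid sections. By Lemma \ref{sections}, $W\subseteq C_0$. By Theorem \ref{amb}(2), $W$ is spanned by $1$ and the closed words with all $\sigma_i\in\{1,2\}$.

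\subsection{Module structure}
Call a module \emph{small} if it has level $\ge1$ and is generated in degrees at most $2$. A small module is a direct sum $R(-1)^\alpha\oplus R(-2)^\beta\oplus Y$, where $Y$ is generated in degree $2$ and has no free summand. Every row of the matrix $\psi$ of $Y$ has an entry of positive degree, so the relations of $Y$ over $S$ all have degree $3$. If $Y$ has $4\gamma$ minimal generators, with $\gamma\in\mathbb Q$, we call $(\alpha,\beta,\gamma)$ the \emph{class} of the module.

\begin{lemma}\label{transfer}
Let $M$ be small of class $(\alpha,\beta,\gamma)$, and let $M^+$ be the submodule of $\Phi M$ generated in degrees at most $2$. Then $M^+$ is a small direct summand of $\Phi M$, of class $(\alpha,\beta,\gamma)T$.
\end{lemma}
\begin{proof}
Transposing the minimal resolution shows that a module is generated in degrees at most $2$ if and only if its dual has level $\ge2$. By Lemmas \ref{dual} and \ref{frob}, $(\Phi M)^\vee$ is thus the sum of a module of level $\ge2$ and copies of $R(-1)$. Dualizing again, $\Phi M$ is the sum of $M^+$ and copies of $R(-3)$. It has level $\ge1$, so $M^+$ is small.

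In degree $j\ge1$, the modules $R(-1)$, $R(-2)$, $Y$ and $R(-3)$ have dimensions $h_1(j)$, $h_2(j)$, $\gamma h_3(j)$ and $h_4(j)$, where
\begin{align*}
h_1(j)&=\tfrac1{12}j(j+1)^2(j+2),& h_2(j)&=\tfrac1{12}j^2(j^2-1),\\
h_3(j)&=\tfrac16j(j^2-1)(j+2),& h_4(j)&=\tfrac1{12}j(j-1)^2(j-2).
\end{align*}
For a polynomial $f=\sum m_ih_i$, evaluation at $\pm1$ and $\pm2$ gives
\[
m_1=f(1),\qquad m_2=f(-2)-6f(-1),\qquad 4m_3=f(2)-6f(1)-m_2 .
\]
Taking $f(j)=h_i(pj)$ for $i=1,2,3$ gives the rows of $T$.
\end{proof}

\begin{lemma}\label{dimW}
$\dim W=\rho$.
\end{lemma}
\begin{proof}
Regard $T$ as a weighted directed graph on $\{1,2,3\}$. Put $Z_0=R(-1)$ and $Z_e=Z_{e-1}^+\subseteq\Phi^eR(-1)$. By induction, $Z_e$ is generated by the words of length $e$ with $\sigma_0=1$ and all entries at most $2$, such a word having degree $\sigma_e$ in $Z_e$. So $(Z_e)_1$ is the span of those with $\sigma_e=1$. Its dimension is $(T^e)_{11}$ by Lemma \ref{transfer}.

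Let $E'_e$ be the image of $Z_e$ in $E_e$. By induction and Lemma \ref{transfer}, $E'_e=\tau((E'_{e-1})^+)$, and this is a direct summand of $E_e$. Hence the image of $(Z_e)_1$ in $(\Phi E_{e-1})_1$ has dimension $c'_e$, the total weight of the walks that start at $1$ and first return to $1$ after $e$ steps. Choose $B_e$ to contain a set $B'_e$ of $c'_e$ elements of $(Z_e)_1$.

The products in Lemma \ref{open} with all factors from the sets $B'_e$ lie in $(Z_e)_1$. There are $(T^e)_{11}$ of them, so they form a basis of that space. Let $W'$ be the span of the closed words with entries in $\{1,2\}$ and at least one entry $1$. By rotation and Lemma \ref{cyc}, the cyclic products with factors from the $B_e'$ form a basis of $W'$. Their number is the total weight of the closed walks of length $t$ that visit $1$. Since $T_{23}=0$,
\[
\dim W'=\tr(T^t)-(T_{22})^t-(T_{33})^t .
\]

It remains to treat the type $(2,\dots,2)$. The module $R(-2)^+$ is free. Let $B\subset R_{2p-2}$ be the set of its $T_{22}$ free generators of degree $2$. Then $B$ spans $R_{2p-2}$ modulo $\sum_i x_i^pR_{p-2}$. By carrying, the products $\prod_{i=0}^{t-1}b_i^{p^i}$ with $b_i\in B$ span $W$ modulo $W'+\F1$.

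Lemma \ref{dual} gives elements $b^*\in R_{2p-2}$ with $\kappa(b^*b')=\delta_{bb'}$ for $b,b'\in B$. By Lemma \ref{trace}, the products $\prod_i(b_i^*)^{p^i}$ are dual to the products above, up to sign, and are orthogonal to $1$ and to every $K_i$. So those $(T_{22})^t$ products are independent modulo $W'+\F1$. Finally $1\notin W'$, since elements of $K_i$ have sum zero while $|X|\equiv1\pmod p$.
\end{proof}

\subsection{The $p$-rank when $Q$ is elliptic}
For a line $\ell$, the space $\ell^\perp/\ell$ is anisotropic. So $\ell$ is the section of $X$ by the solid $\ell^\perp$. Hence $C_0=W$, and the $p$-rank is $\rho$.

\subsection{The $p$-rank when $Q$ is hyperbolic}
Identify $X$ with the set of lines of $\mathrm{PG}(3,q)$. The planes of $X$ are the sets $\alpha_P$ of lines through a point $P$ and the sets $\beta_\Pi$ of lines in a plane $\Pi$. They lie in $C_0$ by \eqref{plane}. If $P\in\Pi$, then $\alpha_P\cap\beta_\Pi$ is a line of $X$, and every line arises in this way. The union $\alpha_P\cup\beta_\Pi$ is a solid section, so
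\begin{equation}\label{klein}
\one_{\alpha_P\cap\beta_\Pi}\equiv\one_{\alpha_P}+\one_{\beta_\Pi}\pmod W .
\end{equation}
Thus the planes span $C_0/W$. Its dimension is the rank of the map $f\mapsto(f_1,f_2)$ on $W^\perp$, where $f_1(P)=\langle f,\one_{\alpha_P}\rangle$ and $f_2(\Pi)=\langle f,\one_{\beta_\Pi}\rangle$.

Let $H$ be the span of the basis monomials of type $(1,\dots,1)$ on $\mathrm{PG}(3,q)$. It has dimension $\binom{p+2}3^t$. By Theorem \ref{amb}(2) it is the sum-zero part of the code of planes, so it is spanned by differences of planes. We claim that $f_1\in H$.

Fix $\Pi$. For $P\in\Pi$, \eqref{klein} gives
\[
f_1(P)=-f_2(\Pi)+\sum_{P\in m\subset\Pi}f(m),
\]
where $m$ runs over lines. So the restriction of $f_1$ to each plane lies in the code of lines of that plane. The functions with this property form a $\mathrm{GL}_4(q)$-submodule containing $\F1\oplus H$. Suppose it were larger. By \cite{BS} it would contain all basis monomials of some type with one entry $2$ and the other entries $1$. The letters of this type have degree at most $2p-1\le3(p-1)$, so one such monomial involves only three variables. Its restriction to a coordinate plane contradicts Theorem \ref{amb}(2). Hence $f_1\in\F1\oplus H$. Also $\sum_Pf_1(P)=(q+1)\langle f,1\rangle=0$, which proves the claim. The dual argument applies to $f_2$, so the rank is at most $2\dim H$.

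A plane of $X$ meets every solid in a nonempty subspace, and so in $1$ point modulo $p$. Therefore $f=\one_{\beta_\Pi}-\one_{\beta_{\Pi'}}$ lies in $W^\perp$. For this $f$ we have $f_1=\one_\Pi-\one_{\Pi'}$ and $f_2=0$. These functions and their duals show that the rank is exactly $2\dim H$. Hence $\dim C_0=\rho+2\binom{p+2}3^t$, which completes the proof of Theorem \ref{B}.

\end{document}
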